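\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\a{\alpha}
\def\b{\beta}
\def\Ga{\Gamma}
\def\ep{\epsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\pa{\partial}
\def\gd{\bar\partial}
\def\les{\lesssim}
\def\Lb{\underline L}
\def\N{\mathcal N}
\def\R{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{Def}{Definition}

\begin{document}
\title{A sharp criterion for the global stability of solutions\\ to nonlinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the stable global solutions, with compactly supported data of any size, of scalar semilinear wave equations with null condition in $\R^{3+1}$. A solution $\Phi$ is asymptotically stable, with the decay rates of the small data theory, if and only if $\|\pa\Phi(t)\|_{L^\infty}=o(t^{-1/2})$. If the nonlinearity differs from a null form by terms of order $m$, the exponent $1/2$ can be lowered to $1/(m-1)$. For every $m\geq3$ we construct an unstable solution with exactly this decay. We also give a necessary and sufficient condition for quasilinear systems. These criteria contain the sufficient conditions of S. Alinhac and S. Yang.
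\end{abstract}

\section{Introduction}
This paper concerns large global solutions of the Cauchy problem
\begin{equation}\label{EQ}
\begin{cases}
\Box w=\N(\pa w),\\
w(0,x)=\Phi_0+\ep\phi_0,\quad \pa_tw(0,x)=\Phi_1+\ep\phi_1,
\end{cases}
\end{equation}
where $\Box=-\pa_t^2+\Delta$, the data belong to $C_0^\infty(\R^3)$, and $\N$ is smooth and satisfies the null condition. For a scalar unknown this means that
\begin{equation}\label{order}
\N(\pa w)=a\left(|\nabla w|^2-(\pa_tw)^2\right)+\mathcal R(\pa w),\qquad \mathcal R(\zeta)=O(|\zeta|^m)\ \text{ as }\zeta\to0,
\end{equation}
for a constant $a$ and an integer $m\geq3$. The value $m=3$ is always admissible. Suppose that the solution $\Phi$ with $\ep=0$ is smooth for all $t\geq0$. We ask when the nearby solutions are global and converge to $\Phi$.

We write $r=|x|$, $\om=x/r$, $\jb s=1+|s|$, and use the vector fields
\[
Z=\{\pa_t,\ \Om_{ij}=x_i\pa_j-x_j\pa_i\},\qquad
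\Ga=\{\pa_\mu,\ \Om_{ij},\ t\pa_i+x_i\pa_t,\ t\pa_t+r\pa_r\},\qquad \gd_i=\pa_i+\om_i\pa_t.
\]
The array of all $\Ga^\b f$ with $|\b|\leq k$ is denoted by $\Ga^{\leq k}f$, and similarly for other families.

\bigskip

The question goes back to S. Alinhac \cite{Al09}. For quadratic quasilinear equations he proved stability when $|\Ga^{\leq7}\pa\Phi|\leq C\jb t^{-1}\jb{t-r}^{-1/2}$. For equation \eqref{EQ}, S. Yang \cite{Y1} showed that it suffices to have, for $|\b|\leq4$ and large $t$,
\begin{align}
|\pa Z^\b\Phi|&\leq C_0\jb r^{-\frac12}\jb{t-r}^{-\frac12-4\a},&& r\geq R_1,\label{W1}\\
|(\pa_t+\pa_r)Z^\b\Phi|&\leq C_0\jb r^{-1-3\a},&& r\geq R_1,\label{W2}\\
|\pa Z^\b\Phi|&\leq\delta\a\jb r^{-1-\a},&& r\leq R_1,\label{W3}
\end{align}
with $\a>0$ and $\delta$ small. His theorem has a further hypothesis on $\N$, which excludes general cubic terms unless \eqref{W1} is improved by a power of $r$. He obtained a quasilinear analogue in \cite{Y2}.

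We replace these conditions by a single one, which involves only $\|\pa\Phi(t)\|_{L^\infty}$ and is also necessary.

\begin{Def}\label{stable}
The solution $\Phi$ is \textbf{stable} if for every $R_0>0$ and $k\geq4$ there are $\ep_0,C>0$ with the following property. If $\phi_0,\phi_1$ are supported in $\{r\leq R_0\}$, $\|\phi_0\|_{H^{k+1}}+\|\phi_1\|_{H^k}\leq1$ and $0\leq\ep\leq\ep_0$, then $w$ is global and smooth, and $\phi=w-\Phi$ satisfies
\begin{equation}\label{stabest}
\|\pa\Ga^{\leq k}\phi(t)\|_{L^2}\leq C\ep,\qquad |\Ga^{\leq k-3}\phi|\leq C\ep\jb{t+r}^{-1}\jb{t-r}^{-1}.
\end{equation}
It is \textbf{weakly stable} if for each pair $\phi_0,\phi_1$ there is a function $\varrho(t)=o(t^{-1/(m-1)})$ such that, for all small $\ep>0$, $w$ is global and $\|\phi(t)\|_{L^\infty}\leq\ep\varrho(t)$.
\end{Def}

The decay estimates of \cite[Theorem 1]{Y1} follow from \eqref{stabest} with $k=4$, and they imply weak stability. Our main result is the following.

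\begin{thm}\label{main}
Let $\N$ satisfy \eqref{order}. There is $\delta>0$, depending only on $\N$ and $m$, such that the following are equivalent for every global smooth solution $\Phi$ with compactly supported data.
\begin{itemize}
\item[(1)] $\limsup\limits_{t\to\infty}t^{\frac1{m-1}}\|\pa\Phi(t)\|_{L^\infty}<\delta$.
\item[(2)] $\pa\Phi$ is bounded and $\int_0^\infty\|\pa\Phi(t)\|_{L^\infty}^{m-1}dt<\infty$.
\item[(3)] For every $k$,
\begin{equation}\label{free}
|\Ga^{\leq k}\Phi|\leq C_k\jb{t+r}^{-1}\jb{t-r}^{-1}.
\end{equation}
\item[(4)] $\Phi$ is stable.
\item[(5)] $\Phi$ is weakly stable.
\end{itemize}
\end{thm}

The next theorem shows that finiteness of the upper limit in (1) is not enough, and that the exponent in (2) cannot be raised.

\begin{thm}\label{sharp}
For every integer $m\geq3$, the equation $\Box w=-(\pa_tw)^m$ has a global smooth solution $\Phi$ with compactly supported data such that
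\[
\|\pa\Phi(t)\|_{L^\infty}\leq C\jb t^{-\frac1{m-1}},
\]
while the solution with data $(1+\ep)(\Phi_0,\Phi_1)$ blows up in finite time for every $\ep>0$.
\end{thm}

\begin{remark}
The rate in \eqref{stabest} is the one found by D. Christodoulou \cite{Ch} for small solutions. It gives the bound $C\ep^2\jb\tau^{-3}$ for the energy flux $E[\phi](\tau)$ of \cite{Y1}, where the bound obtained is $C\ep^2\jb\tau^{-1-\a'/2}$ with $\a'\leq\frac14$.
\end{remark}

Most of the argument applies to systems
\begin{equation}\label{SYS}
P_ww=\N(\pa w),\qquad P_w=\Box+h^{\mu\nu}(\pa w)\pa_{\mu\nu},\qquad w\in\R^n,
\end{equation}
with smooth scalar coefficients $h^{\mu\nu}=h^{\nu\mu}$. Here the null condition means that $h(0)$, $\N(0)$, $D\N(0)$ vanish and that
\[
D^2\N(0)(\xi\otimes y,\xi\otimes y)=0,\qquad Dh^{\mu\nu}(0)(\xi\otimes y)\,\xi_\mu\xi_\nu=0
\]
for all null $\xi$ and all $y\in\R^n$. We always assume that the system is hyperbolic on $\Phi$, that is, $h^{00}(\pa\Phi)<1$ and $(\delta^{ij}+h^{ij}(\pa\Phi))>0$. Put $\ell=0$ if $h\equiv0$ and $\ell=1$ otherwise. In Definition \ref{stable} we now take $k\geq4+2\ell$ and replace $k-3$ by $k-3-\ell$.

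\begin{thm}\label{system}
Let $\a>0$. There is $\delta>0$, depending only on $\a$ and the system \eqref{SYS}, with the following property. Let $\Phi$ be a global smooth solution with data supported in $\{r\leq R_0\}$, and put $u=t-r+R_0+1$. Then $\Phi$ is stable if and only if, for all large $t$ and $u\geq1$,
\begin{equation}\label{crit}
|\pa\pa^{\leq\ell}\Phi|\leq\delta\left((tu)^{-\frac12}+\jb r^{-1-\a}\right),\qquad
|\gd\pa^{\leq\ell}\Phi|\leq\delta\left(t^{-1}+\jb r^{-1-\a}\right).
\end{equation}
In this case \eqref{free} holds.
\end{thm}

\begin{remark}
The hypothesis of \cite{Al09} implies \eqref{crit}. So does that of \cite[Theorem 2]{Y2} when its small constant is small enough; that hypothesis asks for an extra power of decay and for six commutations with $Z$. For $m=3$ the solution in Theorem \ref{sharp} satisfies \eqref{crit} with a large constant in place of $\delta$.
\end{remark}

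As a consequence, the theorem of \cite{Y1} remains true without \eqref{W2}, without smallness in \eqref{W3}, and without the restriction on cubic terms.

\begin{cor}\label{weakwave}
Let $\Phi$ be a global smooth solution, with compactly supported data, of a semilinear system satisfying the null condition. Suppose that \eqref{W1} holds for $|\b|\leq2$ and large $t$, and that $\pa\Phi$ and $\pa\pa_t\Phi$ are bounded in $\{r\leq R_1\}$. Then $\Phi$ is stable.
\end{cor}

\begin{remark}
We do not find the best constant $\delta$, and we do not know whether Theorem \ref{main} holds for systems. Our constants $\ep_0,C$ depend on $\Phi$. We use throughout that $\Phi$ is a solution, so the equations with prescribed coefficients in \cite[Theorem 2]{Y1} are not covered.
\end{remark}

The stability of $\Phi=0$ is due to Christodoulou \cite{Ch} and Klainerman \cite{Kl86}. When $\mathcal R=0$, a substitution of Nirenberg (see \cite{Kl80}) makes \eqref{EQ} linear; Beceanu and Soffer \cite{BS} used it to study large solutions. Luk and Oh proved the stability of large dispersive solutions of the Einstein equations \cite{LO1}. They also derived sharp late time behavior from weak decay assumptions for a wide class of wave equations \cite{LO2}. The connection between stability and blowup at infinity is discussed in \cite{Al09}, and explicit threshold solutions for the nonlinearity $w^3$ are given in \cite{DN}.

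\bigskip

Our hypotheses give no information on higher derivatives of $\Phi$, so we cannot begin by commuting the equation for $\phi$. We first improve the decay of $\Phi$ itself. Two quantities can be estimated directly: the high Sobolev norms, and the energy after one commutation with $\Ga$. For this we use Nirenberg's substitution in Theorem \ref{main}. In Theorem \ref{system} we use Alinhac's ghost weight \cite{Al01} and a local energy estimate as in \cite{MS,Y1}. The central step, Proposition \ref{upgrade}, shows that slow growth of these two quantities forces all the commuted energies to be bounded.

Section 2 fixes notation and Section 3 contains the energy estimates. Section 4 proves the decay of $\Phi$, and Section 5 deduces stability. The results stated above are proved in Section 6.

\section{Notations and Preliminaries}
In Sections 2--5 we treat the system \eqref{SYS} and assume $h^{00}=0$. This normalization is justified in Section 6.1. Except in Section 6.3, we translate time so that the data, supported in $\{r\leq R_0\}$, are posed at $t_0=R_0+1$. This replaces the fields $\Ga$ by constant linear combinations. We put
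\[
u=t-r,\quad v=t+r,\quad L=\pa_t+\pa_r,\quad\Lb=\pa_t-\pa_r,\quad E_k[f](t)=\|\pa\Ga^{\leq k}f(t)\|_{L^2}.
\]
By finite speed of propagation all solutions are supported in $\{u\geq1\}$, where $v\sim t$. Pointwise estimates refer to this region. We use the classical local theory and the basic properties of $\Ga$ as presented in \cite[Chapter 6]{Ho} and \cite{So}. In particular
\begin{equation}\label{frame}
u|\pa f|+t|\gd f|\les|\Ga f|,\qquad \pa_\mu=\xi_\mu\pa_t+\gd_\mu,\quad\text{where }\xi=(1,-\om),\ \gd_0=0.
\end{equation}
On a cube $D$ of fixed size, or on $\R^3$, we have the product estimate
\begin{equation}\label{moser}
\||\nabla^if||\nabla^jg|\|_{L^2(D)}\les\|f\|_{L^\infty(D)}\|g\|_{H^N(D)}+\|g\|_{L^\infty(D)}\|f\|_{H^N(D)},\qquad i+j\leq N.
\end{equation}
This and its versions for several factors and for compositions are called the Moser estimates. We also need the Strichartz estimate \cite{KT}
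\begin{equation}\label{strich}
\|f\|_{L^4([S,2S];L^{12})}\les\|\pa f(S)\|_{L^2}+\|\Box f\|_{L^1([S,2S];L^2)}.
\end{equation}

\begin{lem}\label{sob}
If $f$ is smooth and supported in $\{u\geq1\}$, and $\sigma>0$, then
\begin{itemize}
\item[(a)] $u^{1/2}|\pa f|+u^{-1/2}|f|\les t^{-1}E_2[f]$;
\item[(b)] $|f|\les t^{-1/2}E_1[f]$;
\item[(c)] $|f|\leq C_\sigma t^{-1+\sigma}\|\Ga^{\leq1}f(t)\|_{H^1}$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) is the Klainerman--Sobolev inequality for $\pa f$, together with its integral in $r$.

Let $r\geq t/2$. On the sphere $S_r$ of radius $r$ we have $|f|\les r^{-2/p}\|\Om^{\leq1}f\|_{L^p(S_r)}$ for $p>2$. Radial integration gives $\|g\|_{L^4(S_r)}\les\|\nabla g\|_{L^2}$ and $\|g\|_{L^2(S_r)}\les\|g\|_{H^1}$. Take $p=4$ for (b), and $p$ close to $2$ for (c).

Let $r\leq t/2$. On the ball $V=\{r\leq3t/4\}$ we have $t|\nabla f|\les|\Ga f|$. Morrey's inequality on $V$ gives $|f|\les t^{-1/2}\|\Ga^{\leq1}f\|_{L^6}$, and hence (b). Sobolev's inequality gives $\|f\|_{W^{1,6}(V)}\les t^{-1}\|\Ga^{\leq1}f\|_{H^1}$, and hence (c).
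\end{proof}

Separate the quadratic terms of the system by writing
\[
\N(\pa w)=Q(w,w)+\N_3(\pa w),\qquad h^{\mu\nu}(\pa w)\pa_{\mu\nu}z=Q'(w,z)+h_2^{\mu\nu}(\pa w)\pa_{\mu\nu}z,
\]
where $\N_3$ and $h_2$ vanish to third and second order. The null condition and \eqref{frame} give
\[
|Q(f,g)|\les B(f,g),\qquad|Q'(f,g)|\les B(f,\pa g),\qquad B(f,g):=|\gd f||\pa g|+|\pa f||\gd g|.
\]
The fields $\Ga$ act on such null forms by the Leibniz rule, up to further null forms \cite[Section 6.6]{Ho}. Put $W=\pa^{\leq\ell}w$. If $\pa w$ is bounded, commuting \eqref{SYS} therefore gives, for $k\geq1$,
\begin{equation}\label{comm}
|P_w\Ga^{\leq k}w|\les B(\Ga^{\leq k}w,W)+|\pa W|^2|\pa\Ga^{\leq k}w|+G_k.
\end{equation}
Here $G_k$ is a finite sum of terms
\begin{equation}\label{terms}
B(z_1,z_2),\qquad|\pa z_1|\cdots|\pa z_p|\quad(p\geq3),
\end{equation}
with $z_i=\Ga^{\b_i}W$, $|\b_i|\leq k-1$ and $\sum|\b_i|\leq k$. For $k=1$ the term $G_1$ is bounded by the other two terms in \eqref{comm}.

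The difference $\phi=w-\Phi$ of two solutions satisfies
\[
P_w\phi=\N(\pa w)-\N(\pa\Phi)-\left(h^{\mu\nu}(\pa w)-h^{\mu\nu}(\pa\Phi)\right)\pa_{\mu\nu}\Phi.
\]
Commuting in the same way, and putting first the factor of $\phi$ of highest order, we obtain the following.

\begin{lem}\label{diff}
Suppose $\pa\Phi$ and $\pa\phi$ are bounded. Then $|P_w\Ga^{\leq k}\phi|$ and $|\Box\Ga^{\leq k}\phi|$ are bounded by a constant times a sum of terms \eqref{terms} of the following kind: $z_1=\Ga^{\b_1}\phi$; each other $z_i$ is $\Ga^{\b_i}\Phi$, or $\Ga^{\b_i}\phi$ with $|\b_i|\leq|\b_1|$; and $\sum|\b_i|\leq k+\ell$. In the case of $P_w$ we also have $|\b_1|\leq k$.
\end{lem}

\section{Weighted Energy Inequalities}
Let $\rho=\jb r^{-1-\a}$. We use two types of weights:
\begin{itemize}
\item[(I)] $b=\delta(t^{-1}+\rho)$ and $c=\delta((tu)^{-1/2}+\rho)$, with $\delta\leq1$;
\item[(II)] $b=b(t)\geq t^{-1.1}$ is integrable in $t$, and $c=b^{1/2}u^{-0.55}$.
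\end{itemize}
In both cases
\begin{equation}\label{bc}
c^2+t^{-1}uc\les b,\qquad\text{and in particular } c\les b\text{ for }r\leq3t/4.
\end{equation}
Fix $c_0\in(0,1)$ such that $\sum|h^{\mu\nu}(\zeta)|\leq1/10$ for $|\zeta|\leq c_0$. We call $w$ \emph{controlled} by $(b,c)$ if
\[
|\pa W|\leq\min\{c,c_0\},\qquad|\gd W|\leq b.
\]
Tile $\R^3$ by cubes $D$ of side $1/4$. At time $t\geq2$, each cube lies in $\{r\leq t/2\}$ or in $\{r\geq t/4\}$. On each cube which meets $\{u\geq1\}$, all the weights in this section are comparable to constants.

\begin{prop}\label{energy}
Let $w$ be controlled by $(b,c)$ on $[T,T')$, where $T\geq2$. Let $\psi$ be smooth, vector valued and supported in $\{u\geq1\}$. Suppose that at each time, on each cube meeting $\{u\geq1\}$,
\begin{equation}\label{cube}
\|P_w\psi\|_{L^2(D)}\leq K\big\|b|\pa\psi|+c|\gd\psi|\big\|_{L^2(D)}+\|F\|_{L^2(D)}.
\end{equation}
\begin{itemize}
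\item[(1)] Let the weights be of type (I), with $F=0$ and $T'=\infty$, and let $0<\eta<1$. If $\delta$ is small, depending only on $\eta,K,\a$ and the system, then $\|\pa\psi(t)\|_{L^2}=O(t^\eta)$.
\item[(2)] For weights of type (II),
\[
\|\pa\psi(t)\|_{L^2}\leq C\Big(\|\pa\psi(T)\|_{L^2}+\int_T^t\|F(s)\|_{L^2}ds\Big),
\]
where $C$ depends only on $K$, $\|b\|_{L^1}$ and the system.
\end{itemize}
\end{prop}

\begin{cor}\label{first}
Let $\Phi$ be a global solution, controlled by $(b,c)$ for large $t$, and fix $N\geq1$ and $0<\eta<1$. For weights of type (II), the quantity $E_1[\Phi]+\|\pa\Phi\|_{H^N}$ is bounded. For weights of type (I) it is $O(t^\eta)$, provided that $\delta$ is small, depending only on $N,\eta,\a$ and the system.
\end{cor}

\subsection{Ghost Weight Energy Inequality}
Write $P_w=g^{\mu\nu}\pa_{\mu\nu}$ and $h=h(\pa w)$. The null condition and \eqref{bc} give
\[
|h|+|\pa h|\les c,\qquad|\gd h|+|h^{\mu\nu}\xi_\mu\xi_\nu|+|\pa_th^{\mu\nu}\xi_\mu\xi_\nu|\les b.
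\]
The current $J^\mu=-2g^{\mu\nu}\pa_\nu\psi\cdot\pa_t\psi+\delta_0^\mu g^{\gamma\nu}\pa_\gamma\psi\cdot\pa_\nu\psi$ satisfies $J^0\sim|\pa\psi|^2$ and
\[
\pa_\mu J^\mu=-2\pa_t\psi\cdot P_w\psi-2\pa_\mu h^{\mu\nu}\,\pa_\nu\psi\cdot\pa_t\psi+\pa_th^{\mu\nu}\,\pa_\mu\psi\cdot\pa_\nu\psi.
\]
Substituting $\pa_\mu=\xi_\mu\pa_t+\gd_\mu$, we find
\[
|\pa_\mu J^\mu+2\pa_t\psi\cdot P_w\psi|+\big|\xi_\mu J^\mu-|\gd\psi|^2\big|\les b|\pa\psi|^2+c|\gd\psi||\pa\psi|.
\]
Take $\theta(u)=u^{-\eta}$ for type (I) and $\theta(u)=1+u^{-0.1}$ for type (II), and put $\mathcal E=\int\theta J^0dx$. Since $\pa_\mu\theta=\theta'\xi_\mu$ and $0<-\theta'\leq\theta\leq2$ for $u\geq1$, we obtain
\[
\mathcal E'+\int|\theta'||\gd\psi|^2dx\les\int\theta b|\pa\psi|^2dx+\sum_D\|\theta c\,\gd\psi\|_{L^2(D)}\|\pa\psi\|_{L^2(D)}+\|F\|_{L^2}\|\pa\psi\|_{L^2}.
\]
On cubes in $\{r\leq t/2\}$ we have $c\les b$. On the other cubes we have $c^2\theta/|\theta'|\les b$, provided that $\delta\leq\eta$ for type (I). There Cauchy's inequality absorbs $\gd\psi$ into the left side. Hence
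\begin{equation}\label{ghost}
\mathcal E'\les\int\theta b|\pa\psi|^2dx+\|F\|_{L^2}\|\pa\psi\|_{L^2}.
\end{equation}
Gronwall's inequality now proves part (2) of Proposition \ref{energy}.

\subsection{Integrated Local Energy Inequality}
For part (1) we must control the contribution of $\rho$ to \eqref{ghost}. Let $\tilde\psi=\chi(x/t)\psi$, where the cutoff equals $1$ for $r\leq t/4$ and $0$ for $r\geq t/2$. Put
\[
e=|\pa\tilde\psi|^2+\jb r^{-2}|\tilde\psi|^2,\qquad f=1-\jb r^{-\a},\qquad M=f\pa_r+f/r.
\]
Then $|M\tilde\psi|^2\les e$, and $\int e\,dx\les\|\pa\psi\|_{L^2}^2$ by Hardy's inequality. The Morawetz identity reads
\begin{align*}
&-\int\Box\tilde\psi\cdot M\tilde\psi\,dx-\frac d{dt}\int\pa_t\tilde\psi\cdot M\tilde\psi\,dx\\
&\qquad=\int\frac{f'}2\left(|\pa_t\tilde\psi|^2+|\pa_r\tilde\psi|^2\right)+\Big(\frac fr-\frac{f'}2\Big)\left(|\nabla\tilde\psi|^2-|\pa_r\tilde\psi|^2\right)-\frac{f''}{2r}|\tilde\psi|^2\,dx.
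\end{align*}
Since $f/r\geq f'=\a\rho$ and $-f''/r\gtrsim\rho\jb r^{-2}$, the right side is $\gtrsim\int\rho e\,dx$.

Now substitute $\Box=P_w-h^{\mu\nu}\pa_{\mu\nu}$. We have $P_w\tilde\psi=\chi P_w\psi+O(t^{-1}|\pa\psi|+t^{-2}|\psi|)$. Thus \eqref{cube}, \eqref{bc} and Hardy's inequality give
\[
\int|P_w\tilde\psi||M\tilde\psi|dx\les\delta\int\rho e\,dx+t^{-1}\|\pa\psi\|_{L^2}^2.
\]
On the support of $\tilde\psi$ we have $|h|+|\pa h|\les b$. Also $f\om$ is Lipschitz and $|\nabla(f/r)|\les\jb r^{-2}$. Integration by parts therefore gives
\[
\int h^{\mu\nu}\pa_{\mu\nu}\tilde\psi\cdot M\tilde\psi\,dx=I'(t)+O\Big(\int be\,dx\Big),\qquad|I(t)|\les\|\pa\psi\|_{L^2}^2.
\]
Let $S\geq T$ and $\mathcal E^*=\sup_{[S,2S]}\mathcal E$. For small $\delta$ the terms containing $\delta\rho e$ are absorbed, and we get
\[
\int_S^{2S}\!\!\int_{r\leq t/4}\rho|\pa\psi|^2dxdt\les\sup_{[S,2S]}\|\pa\psi\|_{L^2}^2\les S^\eta\mathcal E^*.
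\]
We have $\theta\les S^{-\eta}$ for $r\leq t/4$, and $b\les\delta/t$ elsewhere. So \eqref{ghost} yields $\mathcal E^*\leq\mathcal E(S)+C\delta\mathcal E^*$. For small $\delta$ this gives $\mathcal E^*\leq2^\eta\mathcal E(S)$, and iteration gives $\mathcal E=O(t^\eta)$. Since $\|\pa\psi\|_{L^2}^2\les t^\eta\mathcal E$, part (1) follows.\qed

\subsection{Proof of Corollary \ref{first}}
We take $w=\Phi$ and check \eqref{cube} with $F=0$ and with $K$ depending only on $N$ and the system. For $\psi=\Ga^{\leq1}w$ this follows from \eqref{comm} and \eqref{bc}.

For $\psi=\nabla^{\leq N}w$ we use
\[
P_w\nabla^\b w=\nabla^\b\N(\pa w)-[\nabla^\b,h^{\mu\nu}(\pa w)]\pa_{\mu\nu}w.
\]
As $h^{00}=0$, each second derivative here contains a spatial one. By the Moser estimates, $\N_3$ and $h_2$ contribute $O(c^2\|\pa\psi\|_{L^2(D)})$. Moreover $\pa_\mu\pa_jg=\xi_\mu\xi_j\pa_r^2g+O(|\gd\nabla g|)$, so that $|Q'(f,g)|\les B(f,\nabla g)$. The quadratic terms are thus bounded by terms $B(\nabla^iz,\nabla^jz)$, where either $z=w$ and $i+j\leq N$, or $\ell=1$, $z=\nabla w$ and $i+j\leq N-1$.

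On a cube in $\{r\leq t/2\}$, \eqref{moser} bounds these terms by $Cc\|\pa\psi\|_{L^2(D)}$. On a cube in $\{r\geq t/4\}$ we have $|[\nabla^i,\gd]z|\les t^{-1}|\nabla^{\leq i}\pa z|$. Applying \eqref{moser} to $\gd z$ and $\pa z$ then gives the bound
\[
C(b+c/t)\|\pa\psi\|_{L^2(D)}+Cc\|\gd\psi\|_{L^2(D)}.
\]
In both cases \eqref{cube} follows from \eqref{bc}.\qed

\section{Decay of the Solution}
We first show that slow growth with one vector field implies boundedness with any number of them. The numerical constants are not optimized.

\begin{prop}\label{upgrade}
Let $\Phi$ be a global solution with $\pa\Phi$ bounded, and suppose that
\begin{equation}\label{slow}
E_1[\Phi](t)+\|\pa\Phi(t)\|_{H^{N_0}}=O(t^{1/200}),\qquad N_0=1201.
\end{equation}
Then $E_k[\Phi]$ is bounded for every $k$.
\end{prop}
\begin{proof}
Constants may depend on $\Phi$. Write $E_k=E_k[\Phi]$, $W=\pa^{\leq\ell}\Phi$, and
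\[
X_k(t)=\|\pa^{\leq5}\pa\Ga^{\leq k}\Phi(t)\|_{L^2},\qquad Y_k(t)=\|\pa^{\leq2}\Ga^{\leq k}\Phi(t)\|_{L^\infty}.
\]

\emph{Step 1: interpolation.} The equation converts time derivatives of $\pa\Phi$ into spatial ones, so the Moser estimates give $\|\pa^{\leq N}\pa\Phi\|_{L^2}\les\|\pa\Phi\|_{H^N}$. The coefficients of $\Ga$ are $O(t)$ on the support of $\Phi$. By the trace theorem, $X_k(t)$ is bounded by the $H^6$ norm of $\pa\Ga^{\leq k}\Phi$ on $(t,t+1)\times\R^3$. Interpolation on this slab gives, for $N\geq6$,
\begin{equation}\label{interp}
X_k(t)\les\Big(\sup_{[t,t+1]}E_k\Big)^{1-\frac6N}\Big(t^k\sup_{[t,t+1]}\|\pa\Phi\|_{H^{N+k}}\Big)^{\frac6N}.
\end{equation}
With $N=1200$ we get $X_1\les t^{0.01}$.

\emph{Step 2: decay.} Suppose that $X_k\les t^{0.01}$ for some $k\geq1$. By Lemma \ref{sob}(c),
\begin{equation}\label{almost}
|\pa^{\leq4}\pa\Ga^{\leq k-1}\Phi|\les t^{-0.98}.
\end{equation}
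Each component of $\Box\pa^{\leq3}\Ga^{\leq k}\Phi$ is a sum of bounded multiples of products of at least two factors $\pa^{\leq4}\pa\Ga^{\b_i}\Phi$, with $\sum|\b_i|\leq k$. At most one factor has $|\b_i|=k$, and the others obey \eqref{almost}. The $L^2$ norm of such a product is therefore $O(t^{-0.97})$. By \eqref{strich} and the embedding $W^{1,12}\subset L^\infty$, we have $\|Y_k\|_{L^4(S,2S)}\les S^{0.03}$. So the mean of $Y_k$ over $[S,2S]$ is $O(S^{-0.22})$. Summing over dyadic intervals,
\begin{equation}\label{integ}
\int_{t_0}^\infty\left(t^{-0.88}Y_k+t^{-0.99}Y_k^{1/3}\right)dt<\infty.
\end{equation}

\emph{Step 3: the case $k=1$.} By \eqref{frame} and \eqref{almost}, we have $t|\gd W|+u|\pa W|\les Y_1$ and $|\pa W|\les t^{-0.98}$. Hence $u^{1.1}|\pa W|^2\les t^{-0.88}Y_1$. For large $t$, therefore, $\Phi$ is controlled by the weights of type (II) with
\[
b=C\left(t^{-0.88}Y_1+t^{-1.1}\right).
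\]
By Corollary \ref{first}, $E_1$ and all the norms $\|\pa\Phi\|_{H^N}$ are bounded.

\emph{Step 4: induction.} Let $k\geq2$ and assume that $E_{k-1}$ is bounded. Taking $N$ large in \eqref{interp} gives $X_{k-1}\les t^{0.01}$, so Step 2 applies with $k-1$ in place of $k$. The function $g=\pa\Ga^{\leq k-1}W$ satisfies
\[
\|g\|_{L^2}\les t^{0.01},\qquad\|g\|_{L^\infty}\les Y_{k-1},\qquad\|g\|_{L^3}\les t^{0.01}Y_{k-1}^{1/3}.
\]
By \eqref{frame}, the quadratic terms of $G_k$ are $\les t^{-1}(|\Ga^{\leq k}\Phi|+|\pa\Ga^{\leq k}\Phi|)|g|$. In each other term of $G_k$ at most two factors have order $k-1$, because $3(k-1)>k$. These terms are thus $\les t^{-0.98}|g|^2$. Since $\|\Ga^{\leq k}\Phi\|_{L^6}\les E_k$, we obtain
\[
\|G_k\|_{L^2}\les\left(t^{-0.97}Y_{k-1}+t^{-0.99}Y_{k-1}^{1/3}\right)(1+E_k).
\]
By \eqref{comm}, Proposition \ref{energy}(2) applies to $\psi=\Ga^{\leq k}\Phi$, with the weights of Step 3 and $F=CG_k$. Gronwall's inequality and \eqref{integ} show that $E_k$ is bounded.
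\end{proof}

The pointwise rate follows from the positivity of the fundamental solution, used as in F. John's work \cite{Jo}.

\begin{prop}\label{pointwise}
Let $\Phi$ and $\Phi+\phi$ be global solutions, where $\Phi$ satisfies \eqref{free}. Let $k\geq4+2\ell$ and $\sup_tE_k[\phi]\leq\varepsilon$. Then
\[
|\Ga^{\leq k-3-\ell}\phi|\leq C\varepsilon(uv)^{-1},
\]
where $C$ depends on the system, $\Phi$, $k$, $R_0$ and an upper bound for $\varepsilon$.
\end{prop}
\begin{proof}
Put $j=k-3-\ell$ and $U=|\Ga^{\leq j}\phi|$. Consider the terms which bound $|\Box\Ga^{\leq j}\phi|$ in Lemma \ref{diff}. By Lemma \ref{sob}(a) and \eqref{free}, we have $|\Ga z_1|\les\varepsilon v^{-1}u^{1/2}$, and $|\pa z_i|\les v^{-1}$ for every $i$. By \eqref{frame}, each term is therefore $\les(uv)^{-1}|\Ga z_1||\Ga z_2|$. If $z_2$ comes from $\Phi$, then $|\Ga z_2|\les(uv)^{-1}$. Otherwise $|\b_2|\leq\lfloor(j+\ell)/2\rfloor\leq j-1$, and $|\Ga z_2|\les U$. Hence
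\begin{equation}\label{source}
|\Box\Ga^{\leq j}\phi|\les v^{-2}u^{-\frac12}U+\varepsilon v^{-3}u^{-\frac32}.
\end{equation}

By Kirchhoff's formula, the free wave with the data of $\Ga^{\leq j}\phi$ is $O(\varepsilon/v)$ and is supported where $u\les1$. Next, suppose that $\psi$ has zero data and that $\Box\psi$ is supported in $\{u\geq1\}$, with $|\Box\psi|\leq v^{-3}\varphi(u)$. Comparison with the radial solution gives
\[
|\psi|\leq\frac1{4r}\int_u^v\!\!\int_1^u\frac{v'-u'}2\,\frac{\varphi(u')}{v'^3}\,du'dv'\leq\frac1{4uv}\int_1^u\varphi(s)\,ds.
\]
So by \eqref{source}, a bound $U\les\varepsilon v^{-1}u^\gamma$ implies
\[
U\les\varepsilon(uv)^{-1}\Big(1+\int_1^us^{\gamma-\frac12}ds\Big).
\]
Starting from $\gamma=\frac12$, we obtain in turn $\gamma=0,-\frac12,-\frac34,-1$.
\end{proof}

Applying this proposition to the two solutions $0$ and $\Phi$, we get:

\begin{cor}\label{decay}
Under the hypotheses of Proposition \ref{upgrade}, $\Phi$ satisfies \eqref{free}.
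\end{cor}

\section{Bootstrap Argument}
Once \eqref{free} is known, stability follows along the lines of \cite{Al09}.

\begin{prop}\label{boot}
A global solution which satisfies \eqref{free} is stable.
\end{prop}
\begin{proof}
Fix $k\geq4+2\ell$, and enlarge $R_0$ so that all the data are supported in $\{r\leq R_0\}$. Consider a time interval on which $E_k[\phi]\leq1$. Let $z$ be $\Ga^\b\phi$ with $|\b|\leq k-2$, or $\Ga^\b\Phi$ with $|\b|\leq k+1$. By Lemma \ref{sob}(a),(b), \eqref{free} and \eqref{frame},
\begin{equation}\label{low}
|\pa z|\les t^{-1}u^{-\frac12},\qquad|\gd z|\les t^{-\frac32}.
\end{equation}
Thus there are $T$ and $C$, independent of $\phi$, such that for $t\geq T$ the solution $w$ is controlled by the weights of type (II) with $b=Ct^{-1.1}$.

In Lemma \ref{diff}, each factor of $\phi$ other than $z_1$ has order at most $\lfloor(k+\ell)/2\rfloor\leq k-2$. Hence \eqref{low} shows that $\psi=\Ga^{\leq k}\phi$ satisfies $|P_w\psi|\les b|\pa\psi|+c|\gd\psi|$.

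For small $\ep$, the local theory gives existence on $[t_0,T]$ with $E_k[\phi]\les\ep$. By Proposition \ref{energy}(2), we have $E_k[\phi]\leq C'\ep$ after time $T$ as long as $E_k[\phi]\leq1$. If $C'\ep\leq\frac12$, this bound persists by continuity, and $w$ is global and smooth. Proposition \ref{pointwise} gives the pointwise estimate.
\end{proof}

\section{Proof of the Main Theorems}
\subsection{The Stability Criteria}
\begin{proof}[Proof of Theorem \ref{main}]
Clearly (3) implies (2), and (4) implies (5). By Proposition \ref{boot}, (3) implies (4).

Assume (5), and take for $(\phi_0,\phi_1)$ the Cauchy data of $\pa_\mu\Phi$. As $\ep\to0$, the function $\ep^{-1}\phi$ converges locally uniformly to the solution of the linearized equation with these data. That solution is $\pa_\mu\Phi$. Hence $\|\pa_\mu\Phi(t)\|_{L^\infty}\leq\varrho(t)$, and (1) holds.

By Corollary \ref{decay}, it remains to show that each of (1) and (2) implies \eqref{slow}. Put $A(t)=\|\pa\Phi(t)\|_{L^\infty}$ and $\Lambda(t)=\int_{t_0}^tA^{m-1}ds$. We work at large times and take $\delta\leq1$. In case (1) we have $A^{m-1}\leq\delta/t$, so $e^{C\Lambda}=O(t^{C\delta})$. In this case the constants $C$ below depend only on $\N$ and $m$. In case (2) they may depend on $\Phi$, which is harmless because $\Lambda$ is bounded. Implicit constants may depend on $\Phi$ in both cases.

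Let $f=(1-e^{-a\Phi})/a$, or $f=\Phi$ if $a=0$. Then
\[
\pa f=e^{-a\Phi}\pa\Phi,\qquad\Box f=e^{-a\Phi}\mathcal R(\pa\Phi).
\]
Thus $|\Box f|\leq CA^{m-1}|\pa f|$, whatever the size of $\Phi$, and so $\|\pa f\|_{L^2}\les e^{C\Lambda}$.

Next we bound $\Phi$. If $|\Phi(t,x)|=1+H$ with $H>0$, then $|\Phi|\geq1$ on the ball of radius $H/A$ about $x$. On this ball $|f|$ is bounded below by a positive constant. Therefore $(H/A)^3\les\|f\|_{L^6}^6\les\|\pa f\|_{L^2}^6$, that is,
\[
H\les A\|\pa f\|_{L^2}^2.
\]
In case (2) it follows that $\Phi$ is bounded. In case (1), with $\delta$ small, the right side tends to zero, so $|\Phi|\leq2$ for large $t$.

We can now write $\Box f=\mathcal F(f,\pa f)$, where $\mathcal F(y,\zeta)=(1-ay)\mathcal R(\zeta/(1-ay))$. The arguments stay in a compact set on which $\mathcal F$ is smooth, and $\mathcal F$ vanishes to order $m$ at $\zeta=0$. The Moser estimates give $\|\Box f\|_{H^{N_0}}\leq CA^{m-1}\|\pa f\|_{H^{N_0}}$, whence $\|\pa f\|_{H^{N_0}}\les e^{C\Lambda}$. One commutation gives
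\[
|\Box\Ga^{\leq1}f|\leq CA^{m-1}|\pa\Ga^{\leq1}f|+C|\pa f|^m|\Ga f|.
\]
We estimate the last term in $L^2$ by
\[
\||\pa f|^m\|_{L^3}\|\Ga f\|_{L^6}\les A^{m-\frac23}\|\pa f\|_{L^2}^{\frac23}\,E_1[f].
\]
The coefficient of $E_1[f]$ is integrable in time. In case (2) it is $O(A^{m-1})$. In case (1) it is $O(t^{-1-\frac1{3(m-1)}+C\delta})$, and $\delta$ is small. Therefore $E_1[f]\les e^{C\Lambda}$.

Finally, $\Phi$ is a smooth function of $f$ on the relevant compact range, so
\[
\|\pa\Phi\|_{H^{N_0}}\les\|\pa f\|_{H^{N_0}},\qquad E_1[\Phi]\les(1+\|\pa f\|_{L^3})E_1[f].
\]
Both quantities are $O(e^{C\Lambda})$. This proves \eqref{slow} when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{system}]
Assume \eqref{crit} with $\delta$ small. The closure of the range of $\pa\Phi$ is then a compact set on which $h^{00}<1$. Near this set and near the origin we divide the system by $1-h^{00}$, and we extend the new coefficients smoothly. This preserves the null condition and arranges $h^{00}=0$. Solutions with $\pa w$ uniformly close to $\pa\Phi$ are unaffected.

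For large $t$ the solution $\Phi$ is controlled by weights of type (I), with $2\delta$ in place of $\delta$. Corollary \ref{first} gives \eqref{slow}, Corollary \ref{decay} gives \eqref{free}, and Proposition \ref{boot} gives stability.

Conversely, let $\Phi$ be stable. Linearizing as in the preceding proof gives $|\pa\Ga^\b\Phi|\les(uv)^{-1}$ for every $\b$. Integration in $r$ gives $|\Ga^\b\Phi|\les t^{-1}\log t$. By \eqref{frame}, condition \eqref{crit} holds for large $t$.
\end{proof}

\subsection{Proof of Corollary \ref{weakwave}}
We may assume $\a<\frac12$ and weaken $4\a$ to $\a$ in \eqref{W1}. We verify \eqref{crit} for every $\delta>0$, with $\a/2$ in place of $\a$. For $R_1\leq r\leq t/4$ this is immediate, since there $|\pa\Phi|\les t^{-\a/2}\jb r^{-1-\a/2}$.

\medskip
\emph{The region $r\leq R_1$.} We must show that $\pa\Phi\to0$ uniformly. We use a Carleman estimate of classical type: for $g\in C_0^\infty(\R^{3+1})$ and $\lambda\geq1$, with spacetime $L^2$ norms,
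\begin{equation}\label{carl}
\lambda\big\|e^{\lambda r^2/2}(|\pa g|+|g|)\big\|^2\les\big\|e^{\lambda r^2/2}\Box g\big\|^2.
\end{equation}
To prove it, put $f=e^{\lambda r^2/2}g$. Then $e^{\lambda r^2/2}\Box g=(P_1+P_2)f$, where $P_1=\Box+\lambda^2r^2$ is symmetric and $P_2=-\lambda(2x\cdot\nabla+3)$ is antisymmetric. Since $[P_1,P_2]=4\lambda(-\Delta+\lambda^2r^2)$,
\[
\|(P_1+P_2)f\|^2\geq\|P_1f\|^2+4\lambda H,\qquad H:=\|\nabla f\|^2+\lambda^2\|rf\|^2\geq3\lambda\|f\|^2.
\]
Pairing $P_1f$ with $f$ gives $\|\pa_tf\|^2\leq H+\|P_1f\|\|f\|$, and \eqref{carl} follows.

Choose $\chi\in C_0^\infty(\{r<R_1+1\})$ equal to $1$ for $r\leq R_1$, and $\zeta\in C_0^\infty(\frac12,2)$ equal to $1$ near $1$. Fix $x_0$ with $|x_0|=R_1$. For large $s$ let
\[
g=\frac{\zeta(t/s)\chi(x)}{\cosh(t-s)}\big(\Phi(t,x)-\Phi(s,x_0)\big).
\]
As $\pa\Phi$ is bounded, $|\Box\Phi|\les|\pa\Phi|$. Hence $|\Box g|\leq C(|\pa g|+|g|)+e_s$, where $C$ is independent of $s$ and $e_s$ collects the terms with a derivative on $\chi$ or $\zeta$. We have $\|e_s\|\to0$ as $s\to\infty$. Indeed, $\pa\Phi\to0$ on the connected shell $R_1\leq r\leq R_1+1$, and $|t-s|\gtrsim s$ wherever $\zeta$ is differentiated. Using \eqref{carl} with a fixed large $\lambda$, we conclude that the $L^2$ norm of $\pa\Phi$ on $\{|t-s|\leq1,\ r\leq R_1\}$ tends to zero.

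The functions $\pa\Phi$, $\pa\pa_t\Phi$ and $\Delta\Phi=\pa_t^2\Phi+\N(\pa\Phi)$ are bounded everywhere. By interior elliptic estimates, $\pa\Phi$ is uniformly continuous. So the convergence is uniform.

\medskip
\emph{The region $r\geq t/4$.} Put $\nu=t^{-1/2}u^{1/2-\a}\leq t^{-\a}$. Integrating \eqref{W1} in $r$ gives $|Z^{\leq2}\Phi|\les\nu$. The function $\Psi=r\Phi$ satisfies
\begin{equation}\label{radial}
\Lb L\Psi=r^{-1}\sum_{i<j}\Om_{ij}^2\Phi-r\N(\pa\Phi),
\end{equation}
and $r|\gd\Phi|\les|L\Psi|+\nu$. The null condition gives
\[
|\Lb L\Psi|\les|\pa\Phi|(|L\Psi|+\nu)+t^{-1}\nu+t|\pa\Phi|^3.
\]
Integrate along an incoming ray, starting at $u=1$. On this ray $t$ varies by a bounded factor, $\int|\pa\Phi|du\les\nu$, and $\int t|\pa\Phi|^3du\les t^{-1/2}\leq\nu$. Gronwall's inequality gives $|L\Psi|\les\nu$. Thus $|\gd\Phi|\les\nu/t\leq t^{-1-\a}$, which proves the second bound in \eqref{crit}.

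By \eqref{W1}, the first bound holds for $u\geq U$ if $U$ is large. It remains to show that $r^{1/2}|\pa\Phi|\to0$ uniformly for $u\leq U$. In this strip $|\gd\Phi|\les r^{-3/2}$. With $z=\frac12r^{-1/2}\Lb\Psi$, equations \eqref{radial} and \eqref{W1} give
\[
\pa_\mu\Phi=r^{-\frac12}\xi_\mu z+O(r^{-\frac32}),\qquad rLz=-\tfrac12z+O(|z|^3)+O(r^{-\frac12}),\qquad|\pa_tz|\leq C_1.
\]
Choose $z_0>0$ so that $rL|z|\leq-|z|/4+Cr^{-1/2}$ wherever $0<|z|\leq z_0$. If $|z|\leq z_0/2$ on a family of outgoing rays at one sufficiently large radius, then $z\to0$ uniformly on that family.

Suppose that $z\to0$ uniformly for $u\leq u_1$. This is true for $u_1=1$. Since $\pa_t=\pa_u$ at fixed $x$, at large radii we have $|z|\leq z_0/2$ for $u\leq\min\{U,u_1+z_0/(4C_1)\}$. So $z\to0$ uniformly on this larger range. Finitely many steps reach $U$, and Theorem \ref{system} applies.\qed

\subsection{Proof of Theorem \ref{sharp}}
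We return to the original time variable and put $\kappa=1/(m-1)$. We use a radial outgoing pulse of small width $d$, in the spirit of \cite{Ch09}, and choose its amplitude by a shooting argument. Constants are independent of $d$.

Let $\chi\in C_0^\infty(0,1)$ be nonnegative with maximum $1$. Let $\zeta$ be smooth, equal to $0$ near $0$ and to $1$ on $[\frac12,\infty)$. For $\lambda\geq0$, prescribe the data of $\psi=rw$ by
\[
\pa_t\psi(0,r)=\lambda\chi\Big(\frac{r-1}d\Big),\qquad\psi(0,r)=\zeta(r)\int_r^\infty\pa_t\psi(0,s)\,ds.
\]
These data are linear in $\lambda$. With $p=\frac12\Lb\psi$, $q=\frac12L\psi$ and $y=p+q=r\pa_tw$, the equation reads
\begin{equation}\label{pq}
Lp=\Lb q=\tfrac12G,\qquad G=r^{1-m}y^m.
\end{equation}
The solution vanishes for $r-t\geq1+d$. At $t=0$ and $r\geq1$ we have $q=0$ and $p=\pa_t\psi$. Let $\mathcal S=\{1\leq r-t\leq1+d\}$.

\medskip
\emph{Step 1: the amplitude.} In $\mathcal S$, the functions $p,q$ are nonnegative and nondecreasing in $\lambda$, as long as the solutions exist. To see this, note that the difference of two solutions satisfies
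\[
L\dot p=\Lb\dot q=V(\dot p+\dot q),\qquad V=\frac{r^{1-m}}2\,\frac{y_1^m-y_2^m}{y_1-y_2}.
\]
If $V\geq0$, Picard iteration shows that this linear system preserves nonnegativity. For odd $m$ we always have $V\geq0$, and we may compare with the zero solution. For even $m$, \eqref{pq} gives $p,q\geq0$ directly, and then $V\geq0$.

Hence $Lp\geq\frac12r^{1-m}p^m$ in $\mathcal S$. If the solution is global, we can integrate $L(p^{1-m})$ along the outgoing ray from any point with $p>0$ to infinity. This gives $p^{1-m}\geq\frac12r^{2-m}$ at that point. Every global solution of our family therefore satisfies
\begin{equation}\label{barrier}
p\leq2r^{1-\kappa}\quad\text{in }\mathcal S.
\end{equation}
Let $\mathcal B$ be the set of $\lambda$ for which \eqref{barrier} fails at some point during the lifespan. This set is open by continuous dependence, and it contains $5$. By small data global existence it contains no small $\lambda$. Thus $\lambda_*=\inf\mathcal B$ lies in $(0,5]$, and $\lambda_*\notin\mathcal B$. If a solution with $\lambda>\lambda_*$ were global, comparison with a smaller element of $\mathcal B$ would contradict \eqref{barrier}. So all these solutions blow up in finite time.

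From now on $\lambda=\lambda_*$, so that \eqref{barrier} holds throughout the lifespan. It suffices to prove $|\pa w|\les\jb t^{-\kappa}$ there. Then $w$ is global by the continuation criterion, and we take $\Phi=w$.

\medskip
\emph{Step 2: the strip.} An incoming ray spends time at most $d$ in $\mathcal S$, and enters it with $q=0$. As long as $q\leq1$, \eqref{barrier} gives $G\les r^{-\kappa}$. So for small $d$,
\[
q\les dr^{-\kappa},\qquad y+|\psi|\les r^{1-\kappa},\qquad|\pa w|\les r^{-\kappa},\qquad|Lw|=r^{-1}|2q-w|\les r^{-1-\kappa}.
\]
Next, $Ly=\frac12G+Lq$ and $r^{1-m}y^{m-1}\les r^{-1}$. Therefore
\[
|\Lb Lq|=\tfrac12|LG|\les r^{-1-\kappa}+r^{-1}|Lq|.
\]
We have $Lq=0$ on the outer edge of $\mathcal S$, and $Lq=G/2=O(1)$ at $t=0$. Thus
\[
|Lq|\les dr^{-1-\kappa}+\mathbf 1_{\{t+r\leq1+d\}}\quad\text{in }\mathcal S.
\]
On the inner edge $r=t+1$, the function $p$ starts from $0$ and $Lp\leq r^{-2}(p+Cd)^m$. Hence $p\les d$ and $G\les dr^{-2}$ there. It follows that on this edge
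\begin{equation}\label{edge}
|Ly|\leq C_1\varpi(t+r),\qquad\varpi(s):=d^{\frac12}(2+s)^{-1-\kappa}+\Big(1+\frac{|s-1|}d\Big)^{-2},\quad s\geq-1.
\end{equation}

\medskip
\emph{Step 3: the interior.} Extend $w$ evenly in $r$ and put $H=Ly$ on $\{|r|\leq t+1\}$. At $t=0$ we have $H=\pa_r^2\psi=O(d)$, so \eqref{edge} holds there as well. Since $y$ is odd,
\begin{equation}\label{transport}
\pa_ty=\frac{H(t,r)-H(t,-r)}2,\qquad\pa_tw=\frac1{2r}\int_{-r}^rH(t,s)\,ds,\qquad\Lb H=m(\pa_tw)^{m-1}\pa_ty.
\end{equation}
Assume that $|H|\leq2C_1\varpi(t+r)$ up to some time. We have $\varpi\leq2$ and $\int\varpi\les d^{1/2}$, and $\varpi(s)\les d^{1/2}/s$ for $s\geq2$. Hence
\begin{equation}\label{wt}
|\pa_tw|\leq\frac1{2|r|}\int_{-|r|}^{|r|}|H|\,ds\les
\begin{cases}\min\{1,d^{1/2}/|r|\}&\text{for all }t,\\ d^{1/2}/t&\text{for }t\geq4.\end{cases}
\end{equation}
Each line $t+r=s$ enters the region at $t=0$ or on the edge $r=t+1$. Along such a line, \eqref{wt} gives
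\[
\int(\pa_tw)^2dt\les d^{\frac12},\qquad\int(\pa_tw)^2\varpi(t-r)\,dt\les d(2+s)^{-2}\leq d^{\frac12}\varpi(s).
\]
For $s\leq9$, the second estimate follows from the first and from the fact that the second term of $\varpi$ has integral $O(d)$. For $s\geq9$, it follows from $t\geq(s-1)/2\geq4$. Integrating the last equation in \eqref{transport}, we obtain
\[
|H|\leq(C_1+Cd^{\frac12})\varpi(t+r).
\]
For small $d$ this improves the assumption, which therefore holds throughout the lifespan. In particular $|\pa_tw|\les\jb t^{-1}$.

Finally, for $0<r\leq t+1$,
\[
r^2\pa_rw=\int_0^rs\,\pa_r^2\psi(t,s)\,ds,\qquad\pa_r^2\psi=\pa_ty-r(\pa_tw)^m.
\]
By \eqref{transport} and \eqref{wt}, this gives $|\pa_rw|\les\jb t^{-1}$. Together with Step 2 we obtain $|\pa w|\les\jb t^{-\kappa}$ everywhere, which proves the theorem. For $m=3$, the bounds of Steps 2 and 3 also give \eqref{crit} with a large constant.\qed

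\end{document}
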